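\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Two New Fano Manifolds With Positive Second Chern Character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $2$-Fano manifolds that are general zero loci of completely reducible, globally generated homogeneous bundles on homogeneous varieties with $b_2=b_4=1$. All but two are complete intersections in homogeneous varieties. The exceptions, of dimensions $14$ and $35$, lie outside the previously studied classes of $2$-Fano manifolds. It follows that every $2$-Fano zero locus of this kind has Picard number one. Whether this holds for all $2$-Fano manifolds remains open.
\end{abstract}

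\section{Introduction}

Let $X$ be a complex Fano manifold of dimension at least two. It is called \emph{$2$-Fano} if
\[
\ch_2(X)\cdot S=\tfrac12\left(c_1(X)^2-2c_2(X)\right)\cdot S>0
\]
for every surface $S\subset X$. Positivity of $\ch_2$ was introduced by de Jong and Starr \cite{dJS} as a source of rational surfaces. Examples are scarce, and two problems run through the literature \cite{AC1,AC2,Higher}: to find new $2$-Fano manifolds, and to decide whether they all have Picard number one.

Araujo and Castravet \cite{AC1,AC2} studied weighted complete intersections, complete intersections in Grassmannians, and manifolds of high index. The homogeneous $2$-Fano varieties of Picard number one were determined in \cite{Higher}. The horospherical ones, which belong to Pasquier's list of two-orbit varieties \cite{Pas}, were treated in \cite{AC3}. We turn to zero loci of homogeneous vector bundles, a construction that K\"uchle \cite{Ku} used to find Fano fourfolds. Two manifolds stand out:
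\begin{itemize}
\item $Z_{35}$, the variety of $\pro^6$'s on a general hyperplane section of the Freudenthal variety $E_7/P_7\subset\pro^{55}$;
\item $Z_{14}$, the variety of $\pro^6$'s on a general hyperplane section of the spinor variety $D_7/P_6\subset\pro^{63}$.
\end{itemize}
The second is Manivel's double Cayley Grassmannian \cite{Man}. To our knowledge, neither was known to be $2$-Fano.

Section 2 fixes notation and gives a Lefschetz lemma. Section 3 computes the second Chern character of a homogeneous bundle. In Section 4 we prove Theorem \ref{new}: both manifolds are $2$-Fano, and neither belongs to any of the classes above. Section 5 proves Theorem \ref{class}, which shows that the construction gives nothing else new when the ambient variety has $b_4=1$. Section 6 treats three related manifolds with $\ch_2=0$.

We do not settle the Picard number problem. We answer it only for the zero loci covered by Theorem \ref{class}.

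\section{Preliminaries}

\subsection{Homogeneous Bundles}

Let $G$ be a simple, simply connected group of rank $l$ with Cartan subalgebra $\mathfrak t$ and Weyl group $W$. We number the fundamental weights $\omega_i$ as in Bourbaki and normalize the invariant form so that long roots have square length $2$.

Let $M=G/P_k$ with $P_k$ maximal parabolic, and let $L$ be the Levi factor. We assume that $G$ covers $\operatorname{Aut}^0(M)$, which only discards the duplicate presentations $C_n/P_1$, $B_n/P_n$ and $G_2/P_1$. Borel's presentation reads
\begin{equation}\label{borel}
H^*(M,\mathbb C)=\mathbb C[\mathfrak t]^{W_L}\big/\left(\mathbb C[\mathfrak t]^W_+\right).
\end{equation}
The ample generator is $H=\omega_k$, and we write $c_1(M)=rH$.

By (\ref{borel}), $b_4(M)$ is the number of simple factors of $L$. \emph{We assume throughout that $b_4(M)=1$.} Then (\ref{borel}) also shows that $b_6(M)=2$ exactly when $L$ has type $A_m$ with $m\ge2$ and $G$ does not have type $A$.

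A dominant weight $\lambda\neq0$ defines an irreducible, globally generated bundle $E_\lambda$ with $H^0(M,E_\lambda)=V_\lambda^*$. Its Chern roots are the weights of the $L$-module of highest weight $\lambda$. The Chern roots of $T_M$ are the positive roots that are not roots of $L$. If $E$ is a direct sum of bundles $E_\lambda$, the zero locus of a general section is either empty or smooth of codimension $\rk E$.

\subsection{A Lefschetz Lemma}

Suppose that the $L$-module defining $E=E_{\omega_j}$ is the standard module of a factor of type $A$, or its dual. Then the bundle $I$ of lines in $E^*$ is $G/(P_j\cap P_k)$, and its fibers over $M$ map to linear subspaces of $M'=G/P_j$. A nonzero section $s$ of $E$ defines a hyperplane section $M'_s$ of $M'$. It vanishes at those points of $M$ whose linear subspace lies in $M'_s$.

The following is a case of Sommese's Lefschetz theorem for $k$-ample bundles \cite{Som}. We include the short proof.

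\begin{lemma}[Lefschetz Lemma]\label{lef}
Let $X$ be the zero locus of $s$. Then $H^i(M,\mathbb Z)\to H^i(X,\mathbb Z)$ is an isomorphism for
\[
i\le \dim M'-2\rk E .
\]
In particular, $X$ is nonempty and connected if the right side is nonnegative.
\end{lemma}

\begin{proof}
Let $I^\circ\subset I$ be the preimage of $M'\setminus M'_s$. It is a bundle of affine spaces over $M\setminus X$. It is also a fiber bundle over the smooth affine variety $M'\setminus M'_s$, with compact fibers of complex dimension $f=\dim M+\rk E-1-\dim M'$. By the Andreotti--Frankel theorem, the homology of $M\setminus X$ vanishes above degree $\dim M'+2f$. Therefore
\[
H^i(M,X;\mathbb Z)\cong H_{2\dim M-i}(M\setminus X,\mathbb Z)=0
\]
for $i<2\dim M-\dim M'-2f=\dim M'-2\rk E+2$. The exact sequence of the pair gives the claim.
\end{proof}

\section{Second Chern Characters}

Put $w=(\omega_k,\omega_k)$, and let $K$ be the quadratic form $x\mapsto(x,x)$ on $\mathfrak t$. For a weight $\mu$, let $\mu'$ be its orthogonal projection to $\omega_k^\perp$. Define
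\[
\iota_L=\frac1{l-1}\sum_{\alpha}(\alpha,\alpha),\qquad
\iota_\lambda=\frac1{l-1}\sum_\mu(\mu',\mu'),
\]
where $\alpha$ runs over the positive roots of $L$ and $\mu$ over the Chern roots of $E_\lambda$.

\begin{lemma}\label{chern}
We have $2\ch_2(M)=aH^2$, $c_1(E_\lambda)=c_\lambda H$ and $2\ch_2(E_\lambda)=e_\lambda H^2$, where
\[
a=\frac{\iota_L}{w},\qquad
c_\lambda=\rk E_\lambda\cdot\frac{(\lambda,\omega_k)}{w},\qquad
e_\lambda=\frac{c_\lambda^2}{\rk E_\lambda}-\frac{\iota_\lambda}{w}.
\]
More precisely, let $h^\vee$ be the dual Coxeter number of $G$. As polynomials on $\mathfrak t$, the sums of the squares of the Chern roots of $T_M$ and of $E_\lambda$ are
\begin{equation}\label{poly}
(h^\vee-\iota_L)K+aH^2\qquad\text{and}\qquad \iota_\lambda K+e_\lambda H^2 .
\end{equation}
\end{lemma}

\begin{proof}
The form $K'=K-H^2/w$ is the square length of the projection to $\omega_k^\perp$. Since $L$ has one simple factor, $W_L$ acts irreducibly on $\omega_k^\perp$. Every $W_L$-invariant quadratic form there is thus a multiple of $K'$, and the multiple is found by taking traces. Hence $\sum\mu'^2=\iota_\lambda K'$, and the squares of the positive roots of $L$ sum to $\iota_LK'$.

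Each Chern root of $E_\lambda$ equals $\mu'+(\lambda,\omega_k)H/w$, and $\sum\mu'=0$. This gives $c_\lambda$ and the second expression in (\ref{poly}). The squares of all positive roots of $G$ sum to $h^\vee K$, which gives the first. Finally, $K=0$ in (\ref{borel}).
\end{proof}

Table \ref{amb} lists the possible $M$, which correspond to end nodes of Dynkin diagrams. We write $S_m=D_m/P_m$ and $LG_m=C_m/P_m$. The quadric $Q^6$ appears as $S_4$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$M$ & type of $L$ & $\dim M$ & $r$ & $w$ & $a$\\\hline
$\pro^n$, $n\ge2$ & $A_{n-1}$ & $n$ & $n+1$ & $n/(n+1)$ & $n+1$\\
$Q^n$, $n=3,5$ or $n\ge7$ & $\mathfrak{so}_n$ & $n$ & $n$ & $1$ & $n-2$\\
$S_m$, $m\ge4$ & $A_{m-1}$ & $m(m-1)/2$ & $2m-2$ & $m/4$ & $4$\\
$LG_m$, $m\ge3$ & $A_{m-1}$ & $m(m+1)/2$ & $m+1$ & $m/2$ & $1$\\
$E_6/P_1$ & $D_5$ & $16$ & $12$ & $4/3$ & $6$\\
$E_6/P_2$ & $A_5$ & $21$ & $11$ & $2$ & $3$\\
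$E_7/P_1$ & $D_6$ & $33$ & $17$ & $2$ & $5$\\
$E_7/P_2$ & $A_6$ & $42$ & $14$ & $7/2$ & $2$\\
$E_7/P_7$ & $E_6$ & $27$ & $18$ & $3/2$ & $8$\\
$E_8/P_1$ & $D_7$ & $78$ & $23$ & $4$ & $3$\\
$E_8/P_2$ & $A_7$ & $92$ & $17$ & $8$ & $1$\\
$E_8/P_8$ & $E_7$ & $57$ & $29$ & $2$ & $9$\\
$F_4/P_1$ & $C_3$ & $15$ & $8$ & $2$ & $2$\\
$F_4/P_4$ & $B_3$ & $15$ & $11$ & $1$ & $5$\\
$G_2/P_2$ & $A_1$ & $5$ & $3$ & $2$ & $1/3$\\\hline
\end{tabular}
\caption{Homogeneous varieties with $b_2=b_4=1$}\label{amb}
\end{table}

Let $E=\bigoplus E_\lambda$, and let $X$ be a component of a general zero locus with $\dim X\ge2$. Its normal bundle is $E|_X$, so
\[
c_1(X)=\Big(r-\sum c_\lambda\Big)H,\qquad 2\ch_2(X)=\Big(a-\sum e_\lambda\Big)H^2 .
\]
As $H$ is ample, $X$ is $2$-Fano if and only if
\begin{equation}\label{crit}
\sum c_\lambda<r\qquad\text{and}\qquad\sum e_\lambda<a .
\end{equation}

\section{The Two Examples}

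Let $Z_{35}\subset E_7/P_2$ be the zero locus of a general section of $E_{\omega_7}$. Let $Z_{14}\subset S_7$ be the zero locus of a general section of $E_{\omega_6}$. Both bundles have rank $7$ and are of the kind considered in Lemma \ref{lef}.

\begin{theorem}\label{new}
The varieties $Z_{35}$ and $Z_{14}$ are connected $2$-Fano manifolds of dimensions $35$ and $14$, with Picard group $\mathbb ZH$ and with
\[
c_1(Z_{35})=11H,\qquad c_1(Z_{14})=7H,\qquad \ch_2=\tfrac12H^2 .
\]
Neither is homogeneous, a weighted complete intersection, a complete intersection in a homogeneous variety of Picard number one, or one of Pasquier's two-orbit varieties.
\end{theorem}

\begin{proof}
The bound in Lemma \ref{lef} is $27-14=13$ for $Z_{35}$ and $21-14=7$ for $Z_{14}$. So both are nonempty and connected, with $H^2=\mathbb ZH$ in integral cohomology, $b_4=1$ and $b_6=2$.

In both cases $\iota_\lambda=1$. For $E_7$ we have $(\omega_7,\omega_2)=3/2$, and Lemma \ref{chern} gives $c_\lambda=3$ and $e_\lambda=\frac97-\frac27=1$. For $D_7$ we have $(\omega_6,\omega_7)=5/4$, so $c_\lambda=5$ and $e_\lambda=\frac{25}7-\frac47=3$. Table \ref{amb} now gives the stated Chern classes, and (\ref{crit}) holds.

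A smooth weighted complete intersection of dimension at least $7$ has $b_6=1$, so neither manifold is of this form.

Suppose that one of them is a complete intersection of degrees $d_1,\dots,d_c$ in a rational homogeneous variety $N$ of Picard number one. We allow $c=0$, which covers the homogeneous case. By the Lefschetz hyperplane theorem, the ample generators agree, $b_4(N)=1$ and $b_6(N)=2$. Hence $N$ is $S_m$, $LG_m$, $E_6/P_2$, $E_7/P_2$ or $E_8/P_2$. Comparing second Chern characters gives
\[
\sum d_i^2=a(N)-1\le3,
\]
so every $d_i=1$ and $c=a(N)-1$. The resulting pairs (dimension, index) are
\[
\left(\tfrac{m(m-1)}2-3,\;2m-5\right),\quad
\left(\tfrac{m(m+1)}2,\;m+1\right),\quad(19,9),\quad(41,13),\quad(92,17).
\]
Index $11$ occurs only in dimensions $25$ and $55$, and index $7$ only in dimensions $12$ and $21$. This is a contradiction.

The non-homogeneous varieties in Pasquier's list \cite{Pas} consist of isolated cases, of dimensions $7$, $8$, $9$ and $23$, and two series. The first series has dimension $m(m+3)/2$ and index $m+2$, so its members of dimensions $35$ and $14$ have indices $9$ and $6$. The second consists of the odd symplectic Grassmannians of $j$-planes, which have dimension $j(2i-j-1)/2$ when the index is $i$. Neither $j(21-j)=70$ nor $j(13-j)=28$ has an integer solution.
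\end{proof}

\section{Classification}

\begin{theorem}\label{class}
Let $M$ be as in Table \ref{amb}, let $E=\bigoplus E_\lambda$, and let $X$ be a component of the zero locus of a general section of $E$. If $X$ is $2$-Fano, then $X$ is $Z_{35}$, $Z_{14}$, or a complete intersection (possibly of codimension zero) in a homogeneous variety of Picard number one. In particular, $X$ has Picard number one.
\end{theorem}

We first list the summands that can occur, and then identify their zero loci.

\begin{lemma}\label{list}
Suppose that $X$ is $2$-Fano. Then every summand of $E$ of rank greater than one appears in Table \ref{bun} and has $e_\lambda<a$.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$M$ & $\lambda$ & rank & $c_\lambda$ & $e_\lambda$\\\hline
$S_m$ & $\omega_1$ & $m$ & $2$ & $0$\\
$S_m$ & $\omega_{m-1}$ & $m$ & $m-2$ & $m-4$\\
$LG_m$ & $\omega_j$, $j<m$ & $\binom mj$ & $\binom{m-1}{j-1}$ & $\binom{m-2}{j-2}$\\
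$E_6/P_1$ & $\omega_6$ & $10$ & $5$ & $1$\\
$E_6/P_2$ & $\omega_1,\ \omega_6$ & $6$ & $3$ & $1$\\
$E_7/P_1$ & $\omega_7$ & $12$ & $6$ & $2$\\
$E_7/P_2$ & $\omega_7$ & $7$ & $3$ & $1$\\
$E_7/P_2$ & $\omega_1$ & $7$ & $4$ & $2$\\
$E_8/P_1$ & $\omega_8$ & $14$ & $7$ & $3$\\
$E_8/P_2$ & $\omega_8$ & $8$ & $3$ & $1$\\
$E_8/P_2$ & $\omega_1$ & $8$ & $5$ & $3$\\
$F_4/P_1$ & $\omega_4$ & $6$ & $3$ & $1$\\
$F_4/P_4$ & $\omega_1$ & $7$ & $7$ & $5$\\
$G_2/P_2$ & $\omega_1$ & $2$ & $1$ & $1/3$\\\hline
\end{tabular}
\caption{Candidate summands}\label{bun}
\end{table}

\begin{proof}
A summand has rank at most $\dim M-2$ and $c_\lambda<r$. Suppose first that the coefficient of $\omega_k$ in $\lambda$ is zero.

The rank bound excludes every nontrivial module of the semisimple part of $L$ when $M$ is $\pro^n$, $Q^n$, $E_7/P_7$ or $E_8/P_8$. On $S_m$ it leaves the standard module and its dual. On $LG_m$ it leaves these and their second exterior powers. In the other cases, the modules allowed by the rank bound but absent from Table \ref{bun} are the following:
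\begin{itemize}
\item on $E_6/P_2$, rank $15$, with $c_\lambda=15$;
\item on $E_7/P_2$, ranks $21$, $28$ and $35$, with $c_\lambda\ge\frac67\cdot21=18$;
\item on $E_8/P_1$, rank $64$, with $c_\lambda\ge80$;
\item on $E_8/P_2$, rank at least $28$, with $c_\lambda\ge\frac34\cdot28=21$;
\item on $F_4/P_4$, rank $8$, with $c_\lambda=12$;
\item on $G_2/P_2$, rank $3$, with $c_\lambda=3$.
\end{itemize}
Each has $c_\lambda\ge r$ and is excluded. The entries of Table \ref{bun} come from Lemma \ref{chern}.

Adding $\omega_k$ to $\lambda$ preserves the rank, increases $c_\lambda$, and increases $e_\lambda$ by $2c_\lambda+\rk E_\lambda$. The line bundle $\mathcal O(d)$ has $e_\lambda=d^2$. Thus every summand of $E$ has $e_\lambda\ge0$, and so $e_\lambda<a$ by (\ref{crit}). In each row of Table \ref{bun} the rank is at least $a$, so no positive twist of these bundles occurs.
\end{proof}

The next lemma collects standard identifications. We use the classical descriptions of generic vectors and their stabilizers \cite{Ig,SK}.

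\begin{lemma}\label{ident}
General zero loci are as follows.
\begin{enumerate}
\item They are empty for $E_{\omega_1}$ on $S_m$, for $E_{\omega_3}$ on $S_4$, and for $E_{\omega_6}$ on $E_6/P_1$.
\item On $LG_m$, the bundle $E_{\omega_1}$ gives $LG_{m-1}$, and $E_{\omega_1}^{\oplus2}$ gives the empty set.
\item The bundle $E_{\omega_{m-1}}$ gives $Q^5$ on $S_5$ and $\operatorname{Gr}(3,6)$ on $S_6$.
\item The bundles of Table \ref{bun} on $E_7/P_1$, $E_6/P_2$ and $F_4/P_1$ give $E_6/P_2$, $F_4/P_1$ and $D_4/P_2$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A section of $E_{\omega_1}$ on $S_m$ is a vector $v\in\mathbb C^{2m}$. It vanishes at a maximal isotropic subspace $U$ when $v\in U^\perp=U$, which is impossible if $v$ is not isotropic. Triality gives the statement for $S_4$. On $E_6/P_1\subset\pro^{26}$, a section $v\in\mathbb C^{27}$ vanishes at a point when $v$ lies in the affine tangent space there. The invariant cubic vanishes on all these tangent spaces, but not at a general $v$.

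(2) Again $v$ vanishes at $U$ when $v\in U$. These $U$ form the Lagrangian Grassmannian of $v^\perp/v$. Two general vectors lie in no common Lagrangian subspace.

(3) Both loci are nonempty and connected by Lemma \ref{lef}. The first is a fivefold with $c_1=5H$, hence a quadric by \cite{KO}.

For the second, a general half-spinor of $\operatorname{Spin}_{12}$ is a sum of two pure spinors, belonging to complementary maximal isotropic subspaces $B$ and $B^*$. For a $3$-plane $A\subset B$, put $U=A\oplus\operatorname{Ann}(A)\subset B\oplus B^*$. The linear space attached to $U$ consists of the maximal isotropic $U'$ with $\dim (U\cap U')=5$. Each such $U'$ meets both $B$ and $B^*$ nontrivially, so its pure spinor is orthogonal to both summands. Hence the zero locus contains $\operatorname{Gr}(3,6)$. Both have dimension $9$, so they are equal.

(4) Here $M\subset\pro(\mathfrak g)$ is the variety of long root elements. The space of sections $V$ has dimension $56$, $27$ or $26$. The coroot of a long root acts on $V$ with eigenvalues $0,\pm1$, so the fiber of the bundle at $[x]$ is $V/\ker x$. The zero locus of $v$ is therefore $M\cap\pro(\mathfrak g_v)$.

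For general $v$ the stabilizer $\mathfrak g_v$ is simple, of type $E_6$, $F_4$ or $D_4$ respectively. Every component of the zero locus contains the unique closed orbit in $\pro(\mathfrak g_v)$. This orbit has dimension $21$, $15$ or $9$, which is the dimension of the zero locus, so the two coincide.
\end{proof}

We now prove Theorem \ref{class}.

\begin{proof}
Write $E=E'\oplus E''$, where $E''$ is the sum of the line bundles. Then $X$ is a complete intersection in the general zero locus $X'$ of $E'$. If $E'=0$, then $X'=M$. Otherwise Lemmas \ref{list} and \ref{ident}(1,2), the inequalities (\ref{crit}) and the bound $\rk E\le\dim M-2$ leave these cases:
\begin{enumerate}
\item[(a)] $E'=E_{\omega_1}$ on $LG_m$, or $E'=E_{\omega_{m-1}}$ on $S_5$ or $S_6$;
\item[(b)] $E'$ is a sum of bundles from Table \ref{bun} on $E_7/P_1$, $E_6/P_2$ or $F_4/P_1$;
\item[(c)] $E'=E_{\omega_6}$ on $S_7$, or $E'=E_{\omega_7}$ on $E_7/P_2$.
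\end{enumerate}

In case (a), $X'$ is homogeneous by Lemma \ref{ident}.

In case (b) we impose the sections one at a time, using the branching rules $56=27+27^*+1+1$ and $27=26+1$. The bundle of rank $12$ restricts to $E_{\omega_1}\oplus E_{\omega_6}$ on $E_6/P_2$, and each of these restricts to $E_{\omega_4}$ on $F_4/P_1$. General sections restrict to general sections. By Lemma \ref{ident}(4) we descend along the chain
\[
E_7/P_1\supset E_6/P_2\supset F_4/P_1\supset D_4/P_2,
\]
on which $2\ch_2$ equals $5H^2$, $3H^2$, $2H^2$ and $H^2$. By (\ref{crit}) we cannot pass the last term, so $X'$ is homogeneous of Picard number one.

In case (c) we have $2\ch_2(X')=H^2$. Hence $E''=0$, and $X$ is $Z_{14}$ or $Z_{35}$.

When $\dim X\ge3$, the last assertion follows from Theorem \ref{new} and the Lefschetz hyperplane theorem. A del Pezzo surface of Picard number $\rho$ has $2\ch_2=3(2-\rho)$, which settles the remaining case.
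\end{proof}

\section{Application}

The borderline case $\sum e_\lambda=a$ yields Fano manifolds with $p_1=2\ch_2=0$. Consider the general zero loci of
\[
E_{\omega_7}\ \text{on}\ S_8,\qquad
E_{\omega_7}\oplus\mathcal O(1)\ \text{on}\ E_7/P_2,\qquad
E_{\omega_8}\ \text{on}\ E_8/P_2 .
\]
They have dimensions $20$, $34$, $84$ and indices $8$, $10$, $14$. By Lemma \ref{lef} and the hyperplane theorem, they are connected with $H^4(X,\mathbb Z)\cong\mathbb Z$. They are therefore string manifolds.

Fano manifolds carry metrics of positive Ricci curvature, so Stolz \cite{St} predicts that their Witten genera vanish. For related results on complete intersections see \cite{Wi}. We confirm the prediction for these three by the negative-index argument of Liu \cite{Liu}.

\begin{lemma}
The Witten genus of each of the three manifolds is zero.
\end{lemma}

\begin{proof}
Let $\theta$ be the odd Jacobi theta function for the lattice $\mathbb Z+\tau\mathbb Z$. Let $\alpha$ and $\mu$ run over the Chern roots of $T_M$ and $E$, and put
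\[
F(x)=\sum_{u\in W/W_L}\frac{\prod_\mu\theta(u\mu(x))}{\prod_\alpha\theta(u\alpha(x))},\qquad x\in\mathfrak t .
\]
By Atiyah--Bott localization, $F$ is regular at $0$, and $F(0)$ is a nonzero multiple of the Witten genus at $\tau$.

By (\ref{poly}), $\sum\alpha^2-\sum\mu^2=\kappa K$, where $\kappa=h^\vee-\iota_L-1$ equals $5$, $10$ or $21$. Also $\sum\alpha-\sum\mu$ is an even multiple of $H$. For $\gamma$ in the coroot lattice it follows that
\begin{equation}\label{auto}
F(x+\gamma)=F(x),\qquad
F(x+\tau\gamma)=e^{\pi i\kappa(\gamma,\gamma)\tau+2\pi i\kappa(\gamma,x)}F(x).
\end{equation}

The function $F$ is $W$-invariant, with at most simple poles along the hyperplanes $\beta(x)=p+q\tau$, where $\beta$ is a root and $p,q\in\mathbb Z$. By (\ref{auto}), the reflection $x\mapsto s_\beta x+(p+q\tau)\beta^\vee$ multiplies $F$ by an entire function. On the hyperplane this function equals $e^{-\pi i\kappa pq(\beta^\vee,\beta^\vee)}=1$. Since the reflection negates the normal coordinate, the residue of $F$ vanishes. Hence $F$ is entire.

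By (\ref{auto}), the function $|F(x)|\,e^{\pi\kappa|\operatorname{Im}x|^2/\operatorname{Im}\tau}$ is periodic for a cocompact lattice, and so it is bounded. As $\kappa>0$, Liouville's theorem gives $F=0$.
\end{proof}

\end{document}
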